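\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sd}{sd}

\title{Sharp conditions for discarding Modern Portfolio Theory portfolios in electricity systems with supply risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Modern Portfolio Theory (MPT) is widely used to select mixes of wind and solar plants. Castro et al.\ (2021) proved that, when mean generation is fixed instead of installed capacity, the efficient frontier loses every portfolio less volatile than the one with minimum coefficient of variation (CV). We extend this theorem from mean generation to firm output, the mean of the worst fraction $\beta$ of outcomes, for every $\beta\in(0,1]$ and with no assumption on the shape of the distribution. Such a portfolio is lost whenever $\mathrm{CV}_{\min}^{-2}-\mathrm{CV}^{-2}\ge(1-\beta)/\beta$. This threshold is optimal, and $\beta=1$ gives the earlier theorem. We also find the optimal guaranteed saving in capacity and standard deviation, a sharp test for the volatile end of the frontier, and exact criteria that allow for plant costs and demand. Finally, for $\beta<1$, flat demand and almost every sufficiently long time series, no MPT portfolio with more than three plants remains efficient. The number three cannot be lowered.
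\end{abstract}

\section*{Keywords}
Efficient frontier, Firm output, Portfolio selection, Renewable energy sources, CVaR.

\section*{Definitions}
\begin{description}
\item[CV] Coefficient of variation
\item[CVaR] Conditional Value-at-Risk
\item[LCOE] Levelized cost of electricity
\item[MPT] Modern Portfolio Theory
\item[SD] Standard deviation
\end{description}

\section{Introduction}

Wind and solar plants produce when the weather allows, and a system that relies on them must spread its capacity over sites and technologies to obtain a dependable supply. Many studies choose this mix with the theory of Markowitz (1952). They fix installed capacity and trade mean output against its SD (Roques et al., 2010; Hu et al., 2019). Novacheck and Johnson (2017) fix mean generation instead.

The choice of the fixed quantity affects the answer. Castro et al.\ (2021, Theorems 1 and 2) proved that the minimum CV portfolio has the lowest SD at fixed generation, and that the part of the fixed capacity frontier lying below it is then no longer efficient. They call this part the \textbf{LowSD\_HighCV} portfolios. They go on to propose a model with plant costs, demand and a CVaR constraint on the energy balance, none of which is covered by their theorem. On Brazilian data, they observe that LowSD\_HighCV portfolios are dominated at equal supply risk, that portfolios with high SD become expensive, and that the CVaR frontier misses the traditional one altogether. We determine how far these observations hold in general.

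For Gaussian or elliptical distributions, CVaR is a function of mean and SD, and its effect on the frontier is well understood (Alexander and Baptista, 2004; Akt\"urk and Ararat, 2020; see Noguer i Alonso, 2026, for a recent account). Renewable output is far from elliptical. For general data, Roman et al.\ (2007) optimize mean, variance and CVaR together, and Kopa and Chovanec (2008) test stochastic dominance efficiency by linear programming. Both use the complete scenario matrix. When only mean and SD are known, the worst possible CVaR lies $\sqrt{(1-\beta)/\beta}$ SDs from the mean (Chen et al., 2011; Li, 2018). That bound concerns one portfolio at a time. Domination compares portfolios under the same joint distribution, and the bound alone does not decide it.

Our main result is the optimal extension of the theorem of Castro et al.\ to every risk level, together with the size of the domination and a matching test for the other end of the frontier. We also identify the plant costs under which their theorem remains valid, and give an exact test that includes demand and site limits. These results describe what is true for all data. For almost all data we prove a much stronger exclusion, which removes every frontier portfolio with four or more plants.

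Section~\ref{methods} sets up the models. Section~\ref{results} presents and discusses the results, and Section~\ref{conclusions} concludes. Formal statements and proofs are in Appendix~\ref{proofs}, and the properties of CVaR that they use are in Appendix~\ref{cvar}.

\section{Methods}\label{methods}

There are $N$ candidate plants. Plant $i$ has random output $Y_i\in[0,1]$ per unit of capacity, with capacity factor $\mu_i=\E Y_i>0$. The covariance matrix $\Sigma$ is assumed positive definite. A portfolio is a vector $p\ge0$ of capacity shares adding up to one. We write $\mu_p=\mu\cdot p$ and $\sigma_p=\sqrt{p\cdot\Sigma p}$.

Model C fixes capacity, maximizes $\mu_p$ and minimizes $\sigma_p$. Model G fixes mean generation and minimizes capacity and SD, which are proportional to $1/\mu_p$ and $\sigma_p/\mu_p$. Their efficient frontiers, as sets of share vectors, are $\cE_C$ and $\cE_G$. The portfolio that minimizes $\sigma_p/\mu_p$ is denoted by $cv$.

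\subsection{Improvement 1: plant costs}

Let $C_i>0$ be the LCOE of plant $i$, so that $c_i=C_i\mu_i$ is its cost per unit of capacity. The cost model fixes mean generation and minimizes cost and SD, which are proportional to $c\cdot p/\mu_p$ and $\sigma_p/\mu_p$. It reduces to Model G when all $c_i$ are equal.

\subsection{Improvement 2: supply risk}

Fix $\beta\in(0,1]$. For a random variable $X$ with quantile function $Q_X$, put
\begin{equation}
F(X)=\frac1\beta\int_0^\beta Q_X(t)\,dt,\qquad k=\sqrt{\frac{1-\beta}{\beta}}.
\end{equation}
Thus $F$ is the CVaR of the lower tail, and $F_p=F(p\cdot Y)$ is the firm output of $p$. If $F_p>0$, one unit of firm output requires capacity $1/F_p$ and comes with SD $\sigma_p/F_p$. If $F_p=0$, the portfolio cannot supply firm output. Let $\cE_\beta$ be the frontier obtained by minimizing these two quantities. Since $F$ is the mean when $\beta=1$, we have $\cE_1=\cE_G$.

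\subsection{Improvement 3: demand}

Let $P\ge0$ be the vector of installed capacities and let $L$ be demand. The energy balance is $B(P)=P\cdot Y-L$, with mean $m(P)$ and SD $s(P)$. The complete model of Castro et al., which we call Model F, is
\begin{equation}\label{eq:modelF}
\underset{P\ge0}{\text{minimize}}\quad\bigl(c\cdot P,\ s(P)\bigr)\qquad\text{subject to}\quad F(B(P))\ge0 .
\end{equation}
Demand is \emph{flat} if $L$ is a positive constant. Otherwise it is \emph{observed}, and we assume that $(Y,L)$ has a positive definite covariance matrix. With flat demand and equal $c_i$, the shares of the efficient solutions of \eqref{eq:modelF} form $\cE_\beta$.

\section{Results and discussion}\label{results}

\subsection{Impacts of the improvements}

\subsubsection{Improvement 1: plant costs}

With equal $c_i$, the LowSD\_HighCV portfolios are the only ones lost, and none is gained (Theorem~\ref{th:exact}):
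\[
\cE_G=\{p\in\cE_C:\ \sigma_p\ge\sigma_{cv}\}.
\]
This converse is elementary. Unequal costs require a further condition. The cost model discards the LowSD\_HighCV portfolios for every covariance matrix if and only if
\begin{equation}\label{eq:lcoe}
\mu_i>\mu_j\ \Longrightarrow\ C_i\le C_j\qquad\text{for all }i,j
\end{equation}
(Theorem~\ref{th:cost}). The condition holds for plants with a common cost per unit of capacity. It fails when a solar plant is cheaper per MWh than a wind plant with a higher capacity factor.

\subsubsection{Improvement 2: supply risk}

The theorem of Castro et al.\ does not carry over unchanged to firm output. Consider two plants and four equally likely time steps, with
\[
Y_1=(0.1,\,0.2,\,0.2,\,0.5),\qquad Y_2=(0,\,0.8,\,0.8,\,0.8).
\]
The variances are $0.0225$ and $0.12$ and the covariance is $0.03$, so plant 1 alone has minimum SD. Its CV is $0.6$, against $1/\sqrt3$ for plant 2, so it is a LowSD\_HighCV portfolio. Yet $F_p=0.1\,p_1$ for $\beta\le1/4$, and plant 1 alone is the whole of $\cE_\beta$.

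The correct extension has a threshold. A LowSD\_HighCV portfolio $p$ lies outside $\cE_\beta$ whenever
\begin{equation}\label{eq:threshold}
\Bigl(\frac{\mu_{cv}}{\sigma_{cv}}\Bigr)^2-\Bigl(\frac{\mu_p}{\sigma_p}\Bigr)^2\ \ge\ \frac{1-\beta}{\beta}.
\end{equation}
For every pair of CV values violating \eqref{eq:threshold}, there is a system of two plants in which $p\in\cE_\beta$. At $\beta=1$ the condition always holds, which recovers the original theorem.

More can be said if the firm output of $p$ itself has been computed, as in the usual ex-post analysis of a frontier. Put
\begin{equation}\label{eq:notation}
S=\frac{\mu_p}{\sigma_p},\quad S_*=\frac{\mu_{cv}}{\sigma_{cv}},\quad z=\frac{\mu_p-F_p}{\sigma_p},\quad \Delta=\sqrt{S_*^2-S^2},\quad \kappa=\sqrt{k^2-z^2}.
\end{equation}
Here $S$ and $S_*$ are Sharpe ratios, $0\le z\le k$ by Appendix~\ref{cvar}, and $F_p>0$ means $z<S$. Define $R$ and $w_0$ by Table~\ref{tab}, where $x_+=\max(x,0)$.

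\begin{table}[ht]
\centering
\caption{The optimal constants.}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Case & $R$ & $w_0$\\
\midrule
$kS\ge zS_*$ & $\sqrt{1+(\Delta-\kappa)_+^2/(S-z)^2}$ & $(zS+\kappa\Delta)/S_*$\\[4pt]
$kS<zS_*$ & $(S_*-k)/(S-z)$ & $k$\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{th:main} treats both ends of $\cE_C$.
\begin{enumerate}
\item If $\sigma_p<\sigma_{cv}$, a mixture of $p$ and $cv$ supplies the same firm output with capacity and SD both divided by at least $R$. Moreover, $R>1$ exactly when $S_*^2-S^2+z^2>k^2$.
\item If $\sigma_p>\sigma_{cv}$, then $cv$ dominates $p$ whenever $F_p\le\mu_{cv}-w_0\sigma_{cv}$.
\end{enumerate}
For $\beta<1$, neither statement can be improved at any admissible value of the parameters (Theorem~\ref{th:sharp}).

As a hypothetical illustration, take $\beta=5\%$, $\mu_{cv}=0.36$ and $\sigma_{cv}=0.072$. A LowSD\_HighCV portfolio with $S=2$ and $z=1.5$ has $R\approx1.40$. A volatile portfolio with $\mu_p=0.55$, $\sigma_p=0.275$ and $F_p=0.03$ is discarded because $\mu_{cv}-w_0\sigma_{cv}\approx0.046$. Neither conclusion requires solving the CVaR model.

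\subsubsection{Improvement 3: demand}

For general costs, demand and site limits, a small convex program replaces the closed formulas. Suppose that we know the means, the covariances and the distribution of the balance of one plan $P$. For any other plan $P'$, put
\begin{equation}\label{eq:low}
\underline F(P')=\max_{\lambda\in\R}\Bigl\{F(\lambda B(P))+m(P')-\lambda m(P)-k\,\sd\bigl(B(P')-\lambda B(P)\bigr)\Bigr\}.
\end{equation}
Theorem~\ref{th:general} shows that, over any compact convex set of plans, the maximum of $\underline F$ is exactly the best firm balance that this information guarantees to be attainable.

Take the set of plans that respect the site limits and divide the cost and SD of $P$ by at least a given factor. That saving is possible under every compatible distribution if and only if the set contains a plan with $\underline F\ge0$. The first term in \eqref{eq:low} is concave in $\lambda$ with two linear pieces. The test is therefore a second-order cone program whose size does not depend on the number of time steps.

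\subsection{Overlap of the frontiers}

Now let the data be a series of $T\ge N+3$ equally weighted time steps, and let $\beta<1$. Theorem~\ref{th:generic} shows that, for almost every series, a portfolio common to an MPT frontier and the frontier of Model F contains at most three plants. This holds for any fixed costs, for both Model C and the cost model, and also when CVaR is evaluated on a subsample. With observed demand it applies to the plans that owe their efficiency to the CVaR constraint, which include all efficient plans whose output has a larger SD than demand.

The separation of the frontiers found for Brazil is therefore the rule for diversified portfolios. It cannot be avoided by redesigning the mean-variance model. Under the same conditions, any semialgebraic family with $r$ parameters, computed from means, covariances and costs, contains no efficient portfolio with more than $r+2$ plants. On the other hand, common portfolios with three plants occur on an open set of data, even with equal costs (Theorem~\ref{th:three}).

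\subsection{Limitations and further research}

The extremal systems of Theorem~\ref{th:sharp} have outputs in $[0,1]$, but may have rare peaks and low capacity factors. Information on absolute capacity factors or on tail shape could give stronger tests. This matters in practice, since at $\beta=5\%$ condition \eqref{eq:threshold} requires a minimum CV below $0.23$.

Theorem~\ref{th:general} is exact among distributions with no bounds on output. Its guarantee remains valid for outputs in $[0,1]$, but we do not determine the exact value in that class. Finally, Theorem~\ref{th:generic} does not measure the distance between the frontiers, which may be small.

\section{Conclusions}\label{conclusions}

The removal of LowSD\_HighCV portfolios at fixed generation is the case $\beta=1$ of a result that holds at every level of supply risk, with optimal threshold $(1-\beta)/\beta$. Below that threshold, the two CV values alone do not justify discarding a portfolio. Once the complete time series is used, diversified MPT portfolios are almost never efficient for firm output. MPT can thus rule out portfolios at both ends of its frontier, but finding the efficient ones requires information beyond means and covariances.

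\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Akt\"urk, T. D. and Ararat, \c{C}. (2020). Portfolio optimization with two coherent risk measures. arXiv:1903.10454.
\item Alexander, G. J. and Baptista, A. M. (2004). A comparison of VaR and CVaR constraints on portfolio selection with the mean-variance model. \emph{Management Science} 50, 1261--1273.
\item Bernard, C., Pesenti, S. M. and Vanduffel, S. (2024). Robust distortion risk measures. \emph{Mathematical Finance} 34.
\item Castro, G. M., Kl\"ockl, C., Regner, P., Schmidt, J. and Pereira Jr., A. O. (2021). Improvements to Modern Portfolio Theory based models applied to electricity systems. arXiv:2105.08182.
\item Chen, L., He, S. and Zhang, S. (2011). Tight bounds for some risk measures, with applications to robust portfolio selection. \emph{Operations Research} 59, 847--865.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
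\item F\"ollmer, H. and Schied, A. (2016). \emph{Stochastic Finance}, 4th ed. De Gruyter.
\item Hansen, L. P. and Jagannathan, R. (1991). Implications of security market data for models of dynamic economies. \emph{Journal of Political Economy} 99, 225--262.
\item Hu, J., Harmsen, R., Crijns-Graus, W. and Worrell, E. (2019). Geographical optimization of variable renewable energy capacity in China using modern portfolio theory. \emph{Applied Energy} 253, 113614.
\item Kopa, M. and Chovanec, P. (2008). A second-order stochastic dominance portfolio efficiency measure. \emph{Kybernetika} 44, 243--258.
\item Li, J. Y.-M. (2018). Closed-form solutions for worst-case law invariant risk measures with application to robust portfolio optimization. \emph{Operations Research} 66. arXiv:1609.04065.
\item Markowitz, H. (1952). Portfolio selection. \emph{Journal of Finance} 7, 77--91.
\item Noguer i Alonso, M. (2026). The mathematics of heuristic portfolio optimization (HPO). arXiv:2606.12612.
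\item Novacheck, J. and Johnson, J. X. (2017). Diversifying wind power in real power systems. \emph{Renewable Energy} 106, 177--185.
\item Popescu, I. (2007). Robust mean-covariance solutions for stochastic optimization. \emph{Operations Research} 55, 98--112.
\item Roman, D., Darby-Dowman, K. and Mitra, G. (2007). Mean-risk models using two risk measures: a multi-objective approach. \emph{Quantitative Finance} 7, 443--458.
\item Roques, F., Hiroux, C. and Saguan, M. (2010). Optimal wind power deployment in Europe: a portfolio approach. \emph{Energy Policy} 38, 3245--3256.
\end{list}

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{proofs}

\begin{definition}
A feasible solution dominates another if it is at least as good in both objectives and better in one. It is efficient if no feasible solution dominates it.
\end{definition}

\begin{definition}
The portfolio $cv$ minimizes $\sigma_p/\mu_p$. It is unique because variance is strictly convex on $\{y\ge0:\mu\cdot y=1\}$. A portfolio $p\in\cE_C$ is LowSD\_HighCV if $\sigma_p<\sigma_{cv}$. In that case $\mu_p=S\sigma_p<S_*\sigma_{cv}=\mu_{cv}$.
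\end{definition}

\begin{definition}
A tail weight is a random variable $q$ with $0\le q\le1/\beta$ and $\E q=1$. It is optimal for $X$ if $\E[qX]=F(X)$; see \eqref{eq:dual}. A random variable is standardized if it has mean $0$ and variance $1$.
\end{definition}

\begin{definition}\label{def:iso}
Put $Z=Y$ and $\bar P=P$ for flat demand, and $Z=(Y,L)$ and $\bar P=(P,-1)$ for observed demand. Let $n$ be the length of $Z$, and give $\R^n$ the inner product $\langle a,a'\rangle=\operatorname{Cov}(a\cdot Z,a'\cdot Z)$, with norm $\|\cdot\|$. Then $\Phi a=a\cdot(Z-\E Z)$ is a linear isometry into the centered random variables, and $B(P)=m(P)+\Phi\bar P$.
\end{definition}

\begin{definition}
An efficient plan of Model F is risk-constrained if it ceases to be efficient when the CVaR constraint is deleted. This holds whenever $\sd(P\cdot Y)>\sd(L)$, since scaling $P$ down slightly then lowers both objectives. In particular, it always holds for flat demand.
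\end{definition}

\subsection{Plant costs}

\begin{theorem}\label{th:exact}
$\cE_G=\{p\in\cE_C:\sigma_p\ge\sigma_{cv}\}$.
\end{theorem}

\begin{proof}
Domination in Model C implies domination in Model G, so $cv\in\cE_G\subseteq\cE_C$. For $p\in\cE_C$, the inequalities $\sigma_p\ge\sigma_{cv}$ and $\mu_p\ge\mu_{cv}$ are therefore equivalent. If they fail, $cv$ dominates $p$ in Model G, as shown by Castro et al.

Suppose that they hold, that $p\ne cv$, and that $y$ dominates $p$ in Model G. If $\mu_y=\mu_p$, then $\sigma_y<\sigma_p$, contradicting $p\in\cE_C$. If $\mu_y>\mu_p$, some mixture $y'$ of $y$ and $cv$, with positive weight on $cv$, has mean $\mu_p$. Since $\sigma_y\le\mu_y/S$ and $\sigma_{cv}<\mu_{cv}/S$, convexity gives $\sigma_{y'}<\mu_p/S=\sigma_p$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:cert}
Let $G(y)$ be either $\mu\cdot y$ or $F(y\cdot Y)$. Suppose that $P\ge0$, $\theta,\gamma>0$ and
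\[
G(y)\le y\cdot(\theta\Sigma P+\gamma c)\quad\text{for all }y\ge0,
\]
with equality at $y=P$. Then $P$ is efficient for cost and SD subject to $G(y)\ge G(P)$.
\end{lemma}

\begin{proof}
We have $y\cdot\Sigma P\le\sigma_y\sigma_P$. So if $\sigma_y\le\sigma_P$ and $c\cdot y\le c\cdot P$, with one inequality strict, then $G(y)<G(P)$.
\end{proof}

\begin{theorem}\label{th:cost}
Fix $\mu\in(0,1)^N$ and the costs. Condition \eqref{eq:lcoe} holds if and only if, for every positive definite $\Sigma$, no LowSD\_HighCV portfolio is efficient in the cost model.
\end{theorem}

\begin{proof}
Assume \eqref{eq:lcoe} and let $p$ be LowSD\_HighCV. It minimizes variance among portfolios with mean at least $\mu_p$. Hence there are multipliers $a\ge0$ and $b\in\R$ such that
\[
(\Sigma p)_i\ge a\mu_i+b\quad\text{for all }i,\qquad\text{with equality if }p_i>0.
\]
In particular $\sigma_p^2=a\mu_p+b$. If $b\le0$, then $\mu_{cv}>\mu_p$ gives
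\[
\sigma_{cv}\sigma_p\ge cv\cdot\Sigma p\ge a\mu_{cv}+b\ge\frac{\mu_{cv}}{\mu_p}\sigma_p^2,
\]
contradicting $S<S_*$. Thus $b>0$.

Put $t_i=(\Sigma p)_i/\mu_i$. Since $p\ne cv$, it does not minimize variance at fixed generation. So $t_i<t_j$ for some $i,j$ with $p_j>0$. Then $a+b/\mu_i\le t_i<t_j=a+b/\mu_j$, whence $\mu_i>\mu_j$ and $C_i\le C_j$. Moving a little mean generation from plant $j$ to plant $i$ lowers variance without raising cost.

Conversely, suppose that $\mu_i>\mu_j$ and $C_i>C_j$. The equations $1=\theta/\mu_l+\gamma C_l$ for $l=i,j$ have a solution with $\theta,\gamma>0$. Let $p_i=p_j=1/2$. Choose $u\in\R^N$ with $u_i=u_j=1$ and $u_l\ge\max(1,\mu_l/\theta)$ for the other plants, and set
\[
\Sigma=uu^{\mathsf T}+\mathrm{Id}-2pp^{\mathsf T}.
\]
The matrix $\mathrm{Id}-2pp^{\mathsf T}$ is the projection onto $p^\perp$, and $u\cdot p=1$. So $\Sigma$ is positive definite and $\Sigma p=u$.

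As $u\ge\one$ with equality on the support of $p$, this portfolio has minimum variance. It differs from $cv$ because $t_i\ne t_j$, so it is LowSD\_HighCV. Also $\mu\le\theta\Sigma p+\gamma c$, with equality on the support of $p$. By Lemma~\ref{lem:cert}, $p$ is efficient in the cost model. The same frontiers arise from outputs in $[0,1]$: take $Y=\mu+\delta\Sigma^{1/2}\varepsilon$ with independent random signs $\varepsilon_l$ and small $\delta>0$.
\end{proof}

\subsection{Supply risk}

We use \eqref{eq:notation} and Table~\ref{tab}. Squaring shows that $kS\ge zS_*$ is equivalent to $\kappa S\ge z\Delta$.

\begin{theorem}\label{th:main}
Let $0<\beta\le1$, and let $p\in\cE_C$ satisfy $p\ne cv$ and $F_p>0$.
\begin{enumerate}
\item[(a)] If $\sigma_p<\sigma_{cv}$, some mixture $y$ of $p$ and $cv$ satisfies
\[
\frac1{F_y}\le\frac1R\,\frac1{F_p},\qquad\frac{\sigma_y}{F_y}\le\frac1R\,\frac{\sigma_p}{F_p}.
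\]
We have $R>1$ if and only if $\Delta>\kappa$. In particular, \eqref{eq:threshold} implies $p\notin\cE_\beta$.
\item[(b)] If $\sigma_p>\sigma_{cv}$ and $F_p\le\mu_{cv}-w_0\sigma_{cv}$, then $cv$ dominates $p$ at fixed firm output.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $(S,\Delta)=S_*(\cos\varphi_0,\sin\varphi_0)$ and $(z,\kappa)=k(\cos\psi,\sin\psi)$, with both angles in $[0,\pi/2]$ and with $\psi=\pi/2$ if $k=0$. The first case of Table~\ref{tab} is $\varphi_0\le\psi$. The function
\[
w(\varphi)=k\cos\bigl((\psi-\varphi)_+\bigr)
\]
is nondecreasing, equals $z\cos\varphi+\kappa\sin\varphi$ on $[0,\psi]$, and satisfies $w(\varphi_0)=w_0$. By Lemma~\ref{lem:angle}, a portfolio $y$ whose output has correlation $\cos\varphi\ge0$ with that of $p$ satisfies
\begin{equation}\label{eq:anglebound}
F_y\ge\mu_y-w(\varphi)\sigma_y.
\end{equation}

Let $\cos\varphi_1$ be the correlation between the outputs of $p$ and $cv$. Adding a little of $p$ to $cv$ cannot raise its Sharpe ratio. Differentiating gives $S\le S_*\cos\varphi_1$, so $0<\varphi_1\le\varphi_0$. Hence $F_{cv}\ge\mu_{cv}-w_0\sigma_{cv}$. Under the hypotheses of (b), $F_{cv}\ge F_p$ and $\sigma_{cv}<\sigma_p$, which proves (b).

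For (a), choose an angle $\varphi$ as follows. In the first case of Table~\ref{tab}, let $\tan\varphi=(\Delta-\kappa)_+/(S-z)$. The inequality $\kappa S\ge z\Delta$ gives $\varphi\le\varphi_0\le\psi$. In the second case let $\varphi=\varphi_0$. In both cases,
\begin{equation}\label{eq:value}
S\cos\varphi+\Delta\sin\varphi-w(\varphi)=R(S-z).
\end{equation}

If $\varphi\ge\varphi_1$, take $y=cv$. By \eqref{eq:anglebound}, $F_y/\sigma_y\ge S_*-w(\varphi)$, which is at least \eqref{eq:value}. If $\varphi<\varphi_1$, take the portfolio $y$ proportional to
\[
\frac{\sin(\varphi_1-\varphi)}{\sin\varphi_1}\,\frac{p}{\sigma_p}+\frac{\sin\varphi}{\sin\varphi_1}\,\frac{cv}{\sigma_{cv}} .
\]
The displayed vector has SD one and correlation $\cos\varphi$ with $p$. Its mean is
\[
S\cos\varphi+\frac{S_*-S\cos\varphi_1}{\sin\varphi_1}\sin\varphi\ \ge\ S\cos\varphi+\Delta\sin\varphi,
\]
because $S\cos\varphi_1+\Delta\sin\varphi_1\le S_*$. For either choice of $y$ we obtain
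\[
F_y/\sigma_y\ge R(S-z)=RF_p/\sigma_p .
\]
Moreover $\mu_y\ge\mu_p$ and $p\in\cE_C$, so $\sigma_y\ge\sigma_p$. Therefore $F_y\ge RF_p$ as well.

In the first case, $R>1$ is plainly equivalent to $\Delta>\kappa$. In the second, both hold: $\Delta>\kappa S/z\ge\kappa$, and $S_*-k>S_*(1-z/S)>S-z$. Finally, \eqref{eq:threshold} says that $\Delta\ge k$. This gives $\Delta>\kappa$, since $z>0$ when $\beta<1$, and $\Delta>0=\kappa$ when $\beta=1$.
\end{proof}

\begin{theorem}\label{th:sharp}
Let $0<\beta<1$, $0<z\le k$ and $z<S<S_*$. Each of the following is realized, with these values of $z,S,S_*$, by two plants whose outputs take finitely many values in $[0,1]$.
\begin{enumerate}
\item[(a)] A LowSD\_HighCV portfolio $p$ such that $F_y/\sigma_y\le RF_p/\sigma_p$ for every portfolio $y$, and such that $p\in\cE_\beta$ if $\Delta\le\kappa$.
\item[(b)] For any $\tau>S_*/S$ with $\tau(S-z)>S_*-w_0$, a portfolio $p\in\cE_C\cap\cE_\beta$ with $\sigma_p=\tau\sigma_{cv}$.
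\end{enumerate}
\end{theorem}

The conditions in (b) say only that $\mu_p>\mu_{cv}$ and that the test of Theorem~\ref{th:main}(b) fails. If \eqref{eq:threshold} fails, then $\Delta\le\kappa$ for small $z$, so (a) also proves that \eqref{eq:threshold} is optimal.

\begin{proof}
Take an event $A$ of probability $\beta$, and put $\xi=-k$ on $A$ and $\xi=1/k$ elsewhere. Let $\zeta,\zeta'$ be standardized variables with values $-\varepsilon$ and $1/\varepsilon$, independent of each other and of $A$. Put $\eta=1_{A^c}\zeta/\sqrt{1-\beta}$ and $\eta'=1_{A^c}\zeta'/\sqrt{1-\beta}$. Then $\xi,\eta,\eta'$ are standardized and uncorrelated. Define
\[
X=S+\frac{z\xi+\kappa\eta}{k}.
\]
It has mean $S$ and SD one. It equals $S-z>0$ on $A$ and, for small $\varepsilon$, exceeds $S$ elsewhere. Thus $F(X)=S-z$.

We will construct $V>0$ with mean $S_*$, SD one, and correlation with $X$ in $[S/S_*,1)$. The plants are $Y_1=\delta\tau X$ and $Y_2=\delta V$, with $\delta>0$ small, and $p$ is plant 1 alone. Every portfolio satisfies $\sigma_y\ge\operatorname{Cov}(y\cdot Y,V)\ge\mu_y/S_*$, so $cv$ is plant 2 alone.

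For (a), the correlation will equal $S/S_*$, and we take $\tau=S/S_*<1$. Then $\operatorname{Cov}(Y_1,Y_2)=\operatorname{Var}Y_1$, so $p$ has minimum variance and is LowSD\_HighCV. For (b), $p$ has the largest mean and so lies in $\cE_C$. It then suffices to arrange
\begin{equation}\label{eq:need}
\E[V\mid A]<\tau(S-z),
\end{equation}
because this gives $F_y\le\E[y\cdot Y\mid A]<F_p$ for every $y\ne p$.

\emph{Case $kS\ge zS_*$.} Here $\kappa\ge z\Delta/S>0$. Let $v=\min(\Delta,\kappa)$ and
\[
W=\Delta+\frac v\kappa\,\frac{\kappa\xi-z\eta}{k}+\sqrt{1-v^2/\kappa^2}\;\eta',\qquad V=\frac{SX+\Delta W}{S_*}.
\]
The variable $W$ has mean $\Delta$ and SD one, and is uncorrelated with $X$. So $V$ has mean $S_*$, SD one and correlation $S/S_*$ with $X$.

On $A$ we have $W=\Delta-v\ge0$, so $V>0$ there. In the expansion of $S_*V$, the coefficients of $\xi$ and $\eta'$ are nonnegative. So is the coefficient $(S\kappa^2-\Delta vz)/(k\kappa)$ of $\eta$, since $S\kappa\ge\Delta z$ and $\kappa\ge v$. Hence $V>0$ off $A$ too, if $\varepsilon$ is small.

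Any portfolio has output $\sigma_y(aX+a'W)$ with $a^2+a'^2=1$. Averaging over $A$ gives
\[
F_y/\sigma_y\le a(S-z)+a'(\Delta-\kappa)_+\le R(S-z).
\]
If $\Delta\le\kappa$, the middle expression is less than $S-z$ unless $y=p$, so $p\in\cE_\beta$. This proves (a). For (b), $\E[V\mid A]$ equals $S_*-w_0$ if $v=\kappa$, and $S(S-z)/S_*$ if $v=\Delta$. Both values satisfy \eqref{eq:need}.

\emph{Case $kS<zS_*$.} Here $S_*>k$. Let $t_0=kS/(zS_*)$ and $t\in[t_0,1)$. Using an independent coin, let $\xi'$ equal $\xi$ with probability $t$, and otherwise equal a copy of $\xi$ independent of all previous variables. Put $V=S_*+\xi'>0$. Its correlation with $X$ is $tz/k\in[S/S_*,1)$.

For (a), take $t=t_0$. Then $\mu_y=S_*\operatorname{Cov}(y\cdot Y,\xi')$ for every $y$. The tail weight $1-k\xi'$ gives
\[
F_y\le(S_*-k)\operatorname{Cov}(y\cdot Y,\xi')\le(S_*-k)\sigma_y=R(S-z)\sigma_y.
\]
The situation $\Delta\le\kappa$ does not occur in this case. For (b), $\E[V\mid A]=S_*-tk$, which satisfies \eqref{eq:need} when $t$ is close to one.
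\end{proof}

\subsection{Demand}

Fix the mean and covariance of $Z$, a plan $P$ with $s(P)>0$, and a distribution $\nu$ on $\R$ with mean $m(P)$ and SD $s(P)$. Call a distribution of $Z$ on $\R^n$ \emph{compatible} if it has these moments and $B(P)$ has distribution $\nu$. The construction below is a variant of the projection argument of Popescu (2007).

\begin{theorem}\label{th:general}
For every nonempty compact convex set $\mathcal C$ of plans,
\[
\min_{\text{compatible distributions}}\ \max_{P'\in\mathcal C}F(B(P'))=\max_{P'\in\mathcal C}\underline F(P').
\]
\end{theorem}

\begin{proof}
The case $\beta=1$ is immediate, so let $\beta<1$. Superadditivity and \eqref{eq:cantelli} give $F(B(P'))\ge\underline F(P')$ for every compatible distribution. It remains to construct one that attains the right-hand side.

Let $U$ be uniform on $(0,1)$, and let $b$ be the quantile function of $\nu$ at $U$, standardized. Put $z_-=-F(b)>0$, $z_+=-F(-b)>0$, $e=\bar P/s(P)$ and
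\[
K=\{u\in\R^n:\ \|u\|\le k,\ -z_+\le\langle u,e\rangle\le z_-\}.
\]
The origin is interior to $K$, so Lagrange duality gives
\[
\max_{u\in K}\langle u,a\rangle=\min_{\lambda\in\R}\bigl\{k\|a-\lambda e\|+\max(\lambda z_-,-\lambda z_+)\bigr\}.
\]
The last term is $-F(\lambda b)$. After rescaling $\lambda$, \eqref{eq:low} becomes
\[
\underline F(P')=\min_{u\in K}\{m(P')-\langle u,\bar P'\rangle\}.
\]
The expression in braces is affine in each of $P'$ and $u$. By the minimax theorem, some $u\in K$ satisfies
\begin{equation}\label{eq:saddle}
\max_{P'\in\mathcal C}\{m(P')-\langle u,\bar P'\rangle\}=\max_{P'\in\mathcal C}\underline F(P').
\end{equation}

As $t$ runs from $0$ to $1-\beta$, the mean of $b$ on $A=\{t\le U\le t+\beta\}$ moves continuously from $-z_-$ to $z_+$. Choose $t$ so that it equals $-\langle u,e\rangle$. Put $q=1_A/\beta$ and $\xi=(1-q)/k$. Then $\xi$ is standardized and $\E[\xi b]=\langle u,e\rangle/k$.

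In $\R^n\oplus\R$, the unit vectors $(e,0)$ and $\bigl(u/k,\sqrt{1-\|u\|^2/k^2}\bigr)$ have this same inner product. Sending them to $b$ and $\xi$ defines an isometry of their span. Extend it to an isometry of $\R^n\oplus\R$ into the infinite-dimensional space of centered square-integrable functions of $U$. Its restriction $\Phi$ to $\R^n$ defines a vector $Z$ with the prescribed moments, as in Definition~\ref{def:iso}. This distribution is compatible because $\Phi e=b$. For every $P'$,
\[
F(B(P'))\le\E[qB(P')]=m(P')-k\,\E[\xi\,\Phi\bar P']=m(P')-\langle u,\bar P'\rangle .
\]
Equation \eqref{eq:saddle} completes the proof.
\end{proof}

\subsection{Overlap of the frontiers}

Here $Z$ is a real $T\times n$ array and $\E$ is the average over time steps. CVaR may be evaluated on a fixed set of $M\le T$ steps. Tail weights then have mean one, vanish outside this set, and lie in $[0,T/(\beta M)]$.

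A semialgebraic set is a finite union of sets given by finitely many polynomial equations and inequalities. We use the following standard facts (van den Dries, 1998, Chapters 2 and 4). Sets defined from semialgebraic sets by logical operations and quantifiers are semialgebraic. Projections do not increase dimension. If a semialgebraic map has image of dimension at most $a$ and fibers of dimension at most $a'$, its domain has dimension at most $a+a'$. A semialgebraic subset of $\R^d$ of dimension less than $d$ is nowhere dense and has measure zero.

\begin{theorem}\label{th:generic}
Fix $0<\beta<1$, $T\ge N+3$ and the costs. Let $\mathcal M$ be the set of series with a given mean and a given positive definite covariance matrix. Let $\Gamma$ be a semialgebraic set of portfolios of dimension at most $r$. Outside a semialgebraic subset of $\mathcal M$ of smaller dimension, every risk-constrained efficient plan with shares in $\Gamma$ uses at most $r+2$ plants.

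If $\Gamma$ depends semialgebraically on the moments, the conclusion holds outside a nowhere dense null set in $\R^{T\times n}$. In particular it holds, with $r=1$, for the frontiers of Model C and of the cost model, with risk measured by the SD of output or of the balance at a prescribed level of capacity or generation.
\end{theorem}

\begin{proof}
We may assume $N\ge r+3$, so $T\ge r+6$. The plans with shares in $\Gamma$ form a set of dimension at most $r+1$.

\emph{Step 1: first-order conditions.} Let $P$ be a risk-constrained efficient plan with support $I$. Put $h_i=\operatorname{Cov}(Y_i,B(P))$, which depends only on $P$ and the moments. We claim that there are an optimal tail weight $q$ for $B(P)$ and real numbers $\theta,\gamma$ with
\begin{equation}\label{eq:kkt}
\E[qB(P)]=0,\qquad \E[qY_i]=\theta h_i+\gamma c_i\quad(i\in I).
\end{equation}
Some $P+d_0\ge0$ dominates $P$ if the constraint is deleted. Then $c\cdot d_0\le0$ and, by strict convexity of variance, $h\cdot d_0<0$. So $F(B(P))=0$, since otherwise a small step along $d_0$ would be feasible.

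The vectors $(\E[qY_i])_{i\in I}$, for optimal $q$, form a compact convex set. Suppose it misses the span of $(h_i)_{i\in I}$ and $(c_i)_{i\in I}$. Strict separation gives $d_1$ supported in $I$ with $h\cdot d_1=c\cdot d_1=0$ and $\min_q\E[q\,d_1\cdot Y]>0$, the minimum being over optimal $q$. Such a minimum is the directional derivative of $F(B(\cdot))$ at $P$, because this function is a minimum of finitely many affine functions. For small $\varepsilon>0$, a small step along $d_1+\varepsilon d_0$ is thus feasible and dominates $P$. This contradiction proves \eqref{eq:kkt}.

Let $J$ be the set of steps at which $0<q_t<T/(\beta M)$. The balance $B(P)$ is constant on $J$. Otherwise, moving weight within $J$ would lower $\E[qB(P)]$.

\emph{Step 2: degenerate series.} Let $H$ be the space of centered vectors in $\R^T$, with inner product $\E[xx']$. By Definition~\ref{def:iso}, $\mathcal M$ is the set of isometries $\Phi:\R^n\to H$. Once an orthonormal basis of $\R^n$ is chosen, it is the set of orthonormal $n$-frames in $H$. The $l$-th vector of a frame, given its predecessors, ranges over a sphere of dimension $T-1-l$. Put $D=\dim\mathcal M$ and $b=\Phi\bar P/s(P)$.

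The unit vectors of $H$ with at most three distinct entries lie on finitely many circles. For fixed $P$ and $b$, the isometries form a set of dimension $D-(T-2)$. Consequently, the series for which $b$ has at most three distinct entries, for some $P$ with shares in $\Gamma$, have dimension at most
\[
(r+1)+1+D-(T-2)<D.
\]
We discard them. For the remaining series, $|J|\le T-3$. Also $q$ is not an affine function of $b$. Indeed, $q$ has mean one and takes only the values $0$ and $T/(\beta M)>1$ off $J$, so it is not constant. If it were affine in $b$, then $b$ would take at most two values off $J$ and one on $J$.

\emph{Step 3: counting parameters.} Fix $I$, $J$ and the values of $q$ off $J$. There are finitely many choices. Put $j=(|J|-1)_+$, and let $\iota=0$ for flat demand and $\iota=1$ for observed demand. The weight $q$ has at most $j$ free parameters. For flat demand, \eqref{eq:kkt} implies $\theta\,h\cdot P+\gamma\,c\cdot P=L$, which determines $\gamma$. So the tuples $(P,q,\theta,\gamma)$ range over a set of dimension at most
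\begin{equation}\label{eq:base}
r+j+2+\iota .
\end{equation}

\emph{Step 4: counting equations.} Fix such a tuple. Let $E_I\subseteq\R^n$ be spanned by $\bar P$ and the coordinate vectors of the plants in $I$. It has dimension $d+1$, where $d=|I|+\iota-1\le N\le T-3$. Equations \eqref{eq:kkt} prescribe $\E[q\,\Phi a]$ for every $a\in E_I$. Choose an orthonormal basis of $\R^n$ that starts with $\bar P/s(P)$ and whose first $d+1$ vectors span $E_I$.

The first vector $b$ of the frame lies in the subspace $H_J\subseteq H$ of vectors constant on $J$, which has dimension $T-1-j\ge3$. It also has a prescribed value of $\E[qb]$. This functional is nonzero on $H_J$: for $t\notin J$, it takes the value $(q_t-1)/T\ne0$ on the centered indicator of step $t$. Hence $b$ lies in a set of dimension at most $T-3-j$, a loss of $j+1$ dimensions.

Given $b$, the next $d$ vectors form a frame in $H\cap b^\perp$, a space of dimension $T-2$. By Step 2, the projection of $q$ onto this space is nonzero. Let $\hat q$ be its normalization. The inner products of the $d$ vectors with $\hat q$ form a prescribed vector $u\in\R^d$. By polar decomposition, every such frame can be written
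\[
\hat q\,u^{\mathsf T}+U(\mathrm{Id}-uu^{\mathsf T})^{1/2},
\]
where $U$ is an orthonormal $d$-frame in $H\cap b^\perp\cap\hat q^\perp$. The latter space has dimension $T-3\ge d$. Each of the $d$ spheres has thus lost one dimension.

The remaining vectors have at most their usual freedom. The series that fit the tuple therefore have dimension at most
\[
D-(j+1)-d=D-j-|I|-\iota.
\]
Adding \eqref{eq:base} and projecting onto $\mathcal M$ gives dimension at most $D+r+2-|I|$. This is less than $D$ when $|I|\ge r+3$, which proves the first assertion.

\emph{Step 5: varying the moments.} If $\Gamma$ depends semialgebraically on the moments, the exceptional series form a semialgebraic set. We have shown that it has positive codimension in each fiber of the moment map over a positive definite covariance. It therefore has dimension less than $Tn$, as does the set of series with singular covariance.

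Finally, each MPT frontier in the statement is defined by polynomial inequalities and quantifiers in the moments. By strict convexity of variance, it contains at most one portfolio for each value of its linear objective. Its dimension is thus at most one.
\end{proof}

\begin{theorem}\label{th:three}
For every $0<\beta<1$ and $T=M\ge6$, there is a nonempty open set of series in $(0,1)^{T\times3}$ for which $\cE_G\cap\cE_\beta$, and hence $\cE_C\cap\cE_\beta$, contains a portfolio using all three plants.
\end{theorem}

\begin{proof}
Choose an integer $0\le i\le T-2$ with $i<\beta T<i+2$. Let $b\in H$ be a unit vector whose entries increase strictly, except that $b_{i+1}=b_{i+2}$. Let $q$ equal $1/\beta$ on the first $i$ steps, $(\beta T-i)/(2\beta)$ on the next two, and zero afterwards. It is optimal for $b$, and its two middle values lie strictly between $0$ and $1/\beta$.

Let $f$ be the normalized difference of the indicators of steps $i+1$ and $i+2$. It is orthogonal to the constants, $b$ and $q$. Take a unit vector $f'\in H$ orthogonal to $b,q,f$, and put $b'=(f+f')/\sqrt2$ and $b''=(f-f')/\sqrt2$.

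Choose a nonconstant $\mu\in(0,1)^3$ and $0<\rho<\min_l\mu_l$. Let $u_1,u_2,u_3$ be a Euclidean orthonormal basis of $\R^3$, with $u_1$ a positive multiple of $\mu-\rho\one$ and $u_2\in\operatorname{span}(\mu,\one)$. For small $\delta>0$, let the output vector at step $t$ be
\[
Y(t)=\mu+\delta(b_tu_1+b'_tu_2+b''_tu_3).
\]
Then $\Sigma=\delta^2\mathrm{Id}$. The plan $P=\Sigma^{-1}(\mu-\rho\one)$ is positive, and $q$ is optimal for its output. Since $\E[qY]=\mu+\delta\,\E[qb]\,u_1$, we have
\begin{equation}\label{eq:both}
\mu=\Sigma P+\rho\one,\qquad\E[qY]=\theta\Sigma P+\gamma\one
\end{equation}
with $\gamma=\rho$ and $\theta$ close to one.

This situation persists for all nearby series. The vector $a=Y(i+1)-Y(i+2)$ is a nonzero multiple of $u_2+u_3$. Thus $a\cdot\Sigma^{-1}\one\ne0$ and $a\notin\operatorname{span}(\mu,\one)$, and both conditions are open. For a nearby series, the first lets us adjust $\rho$ slightly so that $a\cdot\Sigma^{-1}(\mu-\rho\one)=0$. The new plan $P$ is positive, and its output has the same tie and the same ordering as before.

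The second condition lets us move a little weight between the two tied steps so that $\E[qY]\in\operatorname{span}(\mu,\one)$. The weight remains optimal, and \eqref{eq:both} holds with positive $\rho,\theta,\gamma$ by continuity. Since $F(y\cdot Y)\le y\cdot\E[qY]$, with equality at $P$, Lemma~\ref{lem:cert} places the shares of $P$ in both $\cE_G$ and $\cE_\beta$.
\end{proof}

\section{Conditional Value-at-Risk}\label{cvar}

\subsection{Which properties are used?}

For integrable $X$, the standard dual representation (F\"ollmer and Schied, 2016, Section 4.4) is
\begin{equation}\label{eq:dual}
F(X)=\min\{\E[qX]:\ 0\le q\le1/\beta,\ \E q=1\}.
\end{equation}
Thus $F$ is superadditive and positively homogeneous, and it commutes with adding constants. Also $F(X)\le\E[X\mid A]$ for every event $A$ of probability $\beta$.

A tail weight satisfies $\E(1-q)^2=\E q^2-1\le k^2$. The Cauchy--Schwarz argument familiar from Hansen and Jagannathan (1991) then gives the known bound
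\begin{equation}\label{eq:cantelli}
\E X-k\sd(X)\le F(X)\le\E X .
\end{equation}
The right inequality is strict when $\beta<1$ and $X$ is not constant, because $Q_X$ is then nondecreasing and not constant.

\subsection{What does one portfolio reveal about another?}

A high correlation with a portfolio of known firm output improves \eqref{eq:cantelli}. The next bound is closely related to those of Bernard et al.\ (2024), who constrain the mean, the variance and the Wasserstein distance to a reference distribution. We include a direct proof.

\begin{lemma}\label{lem:angle}
Let $X,V$ be standardized with correlation $\cos\varphi$, and let $F(X)=-k\cos\psi$, where $\varphi,\psi\in[0,\pi/2]$. Then
\[
F(V)\ge-k\cos\bigl((\psi-\varphi)_+\bigr).
\]
\end{lemma}

\begin{proof}
For $\varphi\ge\psi$ this is \eqref{eq:cantelli}, and for $\varphi=0$ it is an equality. Otherwise write $V=X\cos\varphi+W\sin\varphi$, with $W$ standardized and uncorrelated with $X$. The variable $U=X\cos\psi+W\sin\psi$ is standardized, and
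\[
V\sin\psi=X\sin(\psi-\varphi)+U\sin\varphi .
\]
Superadditivity and $F(U)\ge-k$ give
\[
F(V)\sin\psi\ge-k\bigl(\cos\psi\sin(\psi-\varphi)+\sin\varphi\bigr)=-k\sin\psi\cos(\psi-\varphi).\qedhere
\]
\end{proof}

\end{document}
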